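\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Power sums and root bases for Hessenberg varieties]{Weighted power sums and root bases for the cohomology of regular nilpotent Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hessenberg varieties, positive roots, power sums, Poincar\'e duals.}

\begin{abstract}
We give a short proof of the theorem of Enokizono, Horiguchi, Nagaoka and Tsuchiya that certain products of positive roots form a basis for the cohomology of a regular nilpotent Hessenberg variety in types $A,B,C,G$. In the classical types the proof rests on one identity for weighted power sums, which also yields their basis in type $D$. A separate argument shows that the Poincar\'e duals of the regular nilpotent Hessenberg subvarieties are linearly independent in every Lie type.
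\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A regular nilpotent Hessenberg variety $\Hess(N,I)$ is a subvariety of the flag variety $G/B$ attached to a lower ideal $I$ of positive roots (\cite{dMPS}). Its cohomology ring, which we always take with real coefficients, was computed in \cite{AHHM} for type $A$ and in \cite{AHMMS, EHNT1} for the other types. Enokizono, Horiguchi, Nagaoka and Tsuchiya \cite{EHNT} then found an additive basis containing, up to scalars, the Poincar\'e duals of all the subvarieties $\Hess(N,I')$ with $I'\subset I$.

The purpose of this paper is to give a simpler proof of their result. To state it, one arranges the positive roots in rows $\alpha_{i,i+1},\alpha_{i,i+2},\ldots$ and records $I$ by the function $h$ for which $I=\{\alpha_{i,j}\mid i<j\le h(i)\}$ (see Section~\ref{sec:hess}).

\begin{theorem}[{\cite[Theorem~1.1]{EHNT}}] \label{thm:main}
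Let $G$ be of type $A$, $B$, $C$ or $G_2$. For each $i$, list the roots $\alpha_{i,i+1},\ldots,\alpha_{i,h(i)}$ in an arbitrary order $\gamma_{i,1},\ldots,\gamma_{i,h(i)-i}$. Then the products
\begin{equation} \label{eq:basis}
\prod_i \gamma_{i,1}\gamma_{i,2}\cdots\gamma_{i,m_i} \qquad (0\le m_i\le h(i)-i)
\end{equation}
form a basis of $H^*(\Hess(N,I))$.
\end{theorem}

Empty products are equal to $1$. In \cite{EHNT} the orders are given by permutations $w^{(i)}$, with $\gamma_{i,s}=\alpha_{i,w^{(i)}(h(i)-s+1)}$. In type $D$ some roots are replaced by other linear forms $\alpha^{(\ell)}_{i,j}$, whose definition we recall in Section~\ref{sec:D}.

\begin{theorem}[{\cite[Theorem~1.2]{EHNT}}] \label{thm:D}
Let $G$ be of type $D_n$. Then the products
\begin{equation} \label{eq:basisD}
\prod_{i=1}^n\ \prod_{\ell_i<j\le h(i)}\alpha^{(\ell)}_{i,j} \qquad (\ell=(\ell_1,\ldots,\ell_n),\ i\le \ell_i\le h(i))
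\end{equation}
form a basis of $H^*(\Hess(N,I))$.
\end{theorem}

The proofs in \cite{EHNT} start from explicit presentations of the cohomology rings. The coefficients of the defining polynomials are deformed, and linear independence is proved for those deformations which are complete intersections. This is written out in type $A$ and said to be similar in types $B,C,G$. Type $D$ requires several further families of rings and an appendix.

We prove instead that the products \emph{span} $H^*(G/B)$. A spanning statement passes to quotient rings, so we never have to determine the rings that occur in the induction. It is enough to remember that certain weighted power sums vanish in them. Types $A$, $B$ and $C$ then follow together from one short lemma (Lemma~\ref{lem:key}), and type $G_2$ is immediate. The passage from $G/B$ to $\Hess(N,I)$ uses only an Euler class and the total Betti number. No presentation of $H^*(\Hess(N,I))$, regular sequence or Poincar\'e duality appears in our proofs of Theorems~\ref{thm:main} and~\ref{thm:D}.

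We keep two ideas from \cite{EHNT}: comparing with $G/B$ by multiplying by the missing roots, and inducting along the hyperplanes $x_1=\pm x_j$ and $x_1=0$, where two coefficients may merge. Related filtrations are used to construct monomial bases in \cite{HHMPT, ACKMR}. Weighted power sums are familiar elsewhere as deformed Newton sums (see e.g.\ \cite{SV}).

The remaining theorem of \cite{EHNT} is the linear independence of the Poincar\'e duals. It is deduced there from the two bases, checked by computer for $F_4$ and $E_6$, and expected to hold for $E_7$ and $E_8$. We prove it without distinguishing types. We know of no earlier proof for $E_7$ and $E_8$.

\begin{theorem} \label{thm:indep}
Let $G$ be simple of any type. The Poincar\'e duals $[\Hess(N,I')]$, where $I'$ runs over the lower ideals contained in $I$, are linearly independent in $H^*(\Hess(N,I))$.
\end{theorem}

Section~\ref{sec:hess} fixes notation and Section~\ref{sec:reduction} relates $\Hess(N,I)$ to the flag variety. The spanning lemma is proved in Section~\ref{sec:lemma} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Sections~\ref{sec:D} and~\ref{sec:indep} contain the proofs of Theorems~\ref{thm:D} and~\ref{thm:indep}. No result of \cite{EHNT} is assumed.

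\section{Hessenberg varieties}
\label{sec:hess}

Let $G$ be a simple complex algebraic group with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $W$ and positive roots $\Phi^+$. A \textbf{lower ideal} is a subset $I\subset\Phi^+$ which is closed downwards in the usual order $\preceq$. For such an $I$ and a regular nilpotent element $N\in\mathfrak g$, put
\[
H(I)=\mathfrak b\oplus\bigoplus_{\alpha\in I}\mathfrak g_{-\alpha},\qquad
\Hess(N,I)=\{gB\in G/B\mid \Ad(g^{-1})N\in H(I)\}.
\]

Let $S=\Sym(\hat T\otimes\R)$, where $\hat T$ is the character group. Sending a character to the Euler class of its line bundle gives a ring homomorphism $\varphi_I\colon S\to H^*(\Hess(N,I))$. We usually denote a polynomial and its image by the same letter. For $I=\Phi^+$ we have Borel's isomorphism $H^*(G/B)\cong S/(S^W_+)$, where $S^W_+$ is the set of invariants without constant term (\cite{B}). This ring has dimension $|W|$. The product of all positive roots is non-zero in it, being the Euler class of $G/B$ up to sign.

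The following table lists the \textbf{rows} $\Phi_i^+=\{\alpha_{i,i+1},\alpha_{i,i+2},\ldots\}$ chosen in \cite{EHNT}.
\[
\begin{array}{ll}
A_{n-1}: & x_i-x_{i+1},\ldots,x_i-x_n;\\
B_n: & x_i-x_{i+1},\ldots,x_i-x_n,\ x_i,\ x_i+x_n,\ldots,x_i+x_{i+1};\\
C_n: & x_i-x_{i+1},\ldots,x_i-x_n,\ x_i+x_n,\ldots,x_i+x_{i+1},\ 2x_i;\\
D_n\ (i<n): & x_i-x_{i+1},\ldots,x_i-x_n,\ x_i+x_{n-1},\ldots,x_i+x_{i+1};\\
D_n\ (i=n): & x_{n-1}+x_n,\ldots,x_1+x_n;\\
G_2\ (i=1): & \alpha_1,\ \alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2;\\
G_2\ (i=2): & \alpha_2.
\end{array}
\]
In each case $\prod_i(|\Phi_i^+|+1)=|W|$. Each row is a chain, and $\alpha_{i,j}$ has height $j-i$. Hence $I=\{\alpha_{i,j}\mid i<j\le h(i)\}$, where $h(i)=i+|I\cap\Phi_i^+|$ is the \textbf{Hessenberg function} of $I$.

By \cite[Corollary~1.2]{AHMMS}, the Poincar\'e polynomial of $\Hess(N,I)$ is
\[
\prod_{\alpha\in I}\frac{1-t^{2\height(\alpha)+2}}{1-t^{2\height(\alpha)}}.
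\]
The product telescopes along each row, so
\begin{equation} \label{eq:dim}
\dim H^*(\Hess(N,I))=\prod_i\,(h(i)-i+1).
\end{equation}
This is the only result on Hessenberg varieties that we quote before Section~\ref{sec:indep}.

\section{Reduction to the flag variety}
\label{sec:reduction}

Put $\beta_I=\prod_{\alpha\in\Phi^+\setminus I}\alpha$. The next lemma is known from \cite{AHMMS}. We prove it directly from the standard description of a Hessenberg variety as a zero locus (cf.\ \cite{AFZ}).

\begin{lemma} \label{lem:euler}
If $f\in S$ vanishes in $H^*(\Hess(N,I))$, then $\beta_If$ vanishes in $H^*(G/B)$.
\end{lemma}

\begin{proof}
The variety $Z=\Hess(N,I)$ is the zero set of the section $gB\mapsto[g,\Ad(g^{-1})N]$ of the vector bundle $G\times_B(\mathfrak g/H(I))$. The weights of $\mathfrak g/H(I)$ are the $-\alpha$ with $\alpha\in\Phi^+\setminus I$, so the Euler class of this bundle is $\pm\beta_I$. Thus $\beta_I$ restricts to zero on the complement of $Z$. The class $f$ restricts to zero on an open neighborhood which deformation retracts onto $Z$. These two open sets cover $G/B$, so the cup product is zero.
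\end{proof}

In particular, polynomials are linearly independent in $H^*(\Hess(N,I))$ as soon as their products with $\beta_I$ are linearly independent in $H^*(G/B)$.

\section{A preliminary lemma on power sums}
\label{sec:lemma}

Let $R$ be a commutative $\R$-algebra, possibly zero. Let $\lambda_1,\ldots,\lambda_s\in R$, and suppose that a subset $\mathcal X_k\subset R$ spans $R/(\lambda_k)$ over $\R$ for each $k$. Substituting the equalities $R=\Span\mathcal X_k+\lambda_kR$ into one another, we see that
\begin{equation} \label{eq:span}
\mathcal X_1\ \cup\ \lambda_1\mathcal X_2\ \cup\ \cdots\ \cup\ \lambda_1\cdots\lambda_{s-1}\mathcal X_s
\quad\text{spans}\quad R/(\lambda_1\cdots\lambda_s).
\end{equation}

Fix $d\in\{1,2\}$. The letter $\varepsilon$ denotes a sign with $\varepsilon^d=1$.

\begin{definition}
A sequence $x_1,\ldots,x_n$ of generators of the $\R$-algebra $R$ is \textbf{balanced} if there are positive real numbers $a_1,\ldots,a_n$ such that
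\[
a_1x_1^{dr}+\cdots+a_nx_n^{dr}=0\qquad\text{for all } r\ge1.
\]
\end{definition}

A balanced sequence stays balanced in every quotient of $R$. If $x_1=0$, or if $x_1=\varepsilon x_j$ for some $j>1$, then $x_2,\ldots,x_n$ is balanced as well: in the second case, replace $a_j$ by $a_1+a_j$. Moreover, a balanced sequence satisfies
\begin{equation} \label{eq:identity}
a_1\prod_{j=2}^n(x_j^d-x_1^d)=(a_1+\cdots+a_n)\prod_{j=2}^n x_j^d.
\end{equation}
Indeed, both sides are equal to $\sum_i a_i\,q(x_i^d)$, where $q(t)=\prod_{j=2}^n(x_j^d-t)$. The left side arises because $q(x_i^d)=0$ for $i>1$. The right side arises by expanding $q$ in powers of $t$, since only its constant term contributes.

\begin{lemma} \label{lem:key}
Let $x_1,\ldots,x_n$ be balanced in $R$, and suppose that $x_k=0$ for some $k$. For each $i<n$, list the $d(n-i)$ expressions $x_i-\varepsilon x_j$ with $j>i$ in an arbitrary order $\lambda_{i,1},\ldots,\lambda_{i,d(n-i)}$. Then $R$ is spanned by the products
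\[
\prod_{i=1}^{n-1}\lambda_{i,1}\cdots\lambda_{i,m_i}\qquad(0\le m_i<d(n-i)).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $x_1=0$ and $R$ is spanned by $1$. Let $n>1$. The right side of \eqref{eq:identity} is zero. This is clear if $k>1$, and if $k=1$ then \eqref{eq:identity} reads $(a_2+\cdots+a_n)\prod_{j>1}x_j^d=0$. Hence the left side is zero too, that is,
\[
\lambda_{1,1}\cdots\lambda_{1,d(n-1)}=0.
\]
In each quotient $R/(x_1-\varepsilon x_j)$ the sequence $x_2,\ldots,x_n$ is balanced and has a zero term, namely $x_k$ if $k>1$ and $x_j$ if $k=1$. By induction, this quotient is spanned by the products with $m_1=0$. Now apply \eqref{eq:span}.
\end{proof}

\section{Main theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat $I=\Phi^+$. In this case there are $|W|=\dim H^*(G/B)$ products \eqref{eq:basis}.

\smallskip\noindent
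\textbf{Types $A_{n-1}$, $B_n$, $C_n$.}
Take $d=1$ in type $A$ and $d=2$ in types $B$ and $C$. The power sums $x_1^{dr}+\cdots+x_n^{dr}$ are $W$-invariant, so the sequence $x_1,\ldots,x_n,0$ is balanced in $H^*(G/B)$. For this sequence, the $i$-th list in Lemma~\ref{lem:key} consists of the roots in $\Phi_i^+$, up to scalars, and one extra entry $x_i$. Put the roots in the given order and the extra entry last. The lemma says that the products \eqref{eq:basis} span $H^*(G/B)$, so they form a basis.

\smallskip\noindent
\textbf{Type $G_2$.}
The ideal $(S^W_+)$ is generated by a definite quadratic form $Q$ and a form of degree $6$. For $1\le k\le5$ there are two products of degree $k$, and a non-trivial linear combination of them has the form $\gamma_{1,1}\cdots\gamma_{1,k-1}(c\gamma_{1,k}+c'\alpha_2)$. This is a product of non-zero real linear forms, so it is not divisible by $Q$. The two remaining products are $1$ and the product of all positive roots, and both are non-zero in $H^*(G/B)$. Hence the twelve products are linearly independent and form a basis.

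\smallskip
Now let $I$ be arbitrary. Order each row $\Phi_i^+$ by putting the roots outside $I$ first, followed by $\gamma_{i,1},\ldots,\gamma_{i,h(i)-i}$. Multiplication by $\beta_I$ takes the products \eqref{eq:basis} to distinct members of the basis of $H^*(G/B)$ just obtained. So they are linearly independent in $H^*(\Hess(N,I))$ by Lemma~\ref{lem:euler}, and they form a basis by \eqref{eq:dim}.
\end{proof}

\begin{example}
In type $A_2$ we have $(x_1-x_3)(x_1-x_2)x_1=0$ in $H^*(G/B)$. Modulo these three factors, the sequence $x_2,x_3$ is balanced with weights $(1,2)$, $(2,1)$ and $(1,1)$, respectively. Each quotient is spanned by $1$ and $x_2-x_3$. Multiplying these two elements by $1$, $x_1-x_3$ and $(x_1-x_3)(x_1-x_2)$ gives the six basis elements.
\end{example}

\section{Type $D$}
\label{sec:D}

We begin by recalling the forms $\alpha_{i,j}^{(\ell)}$ of \cite[Section~6]{EHNT}. Let $L_n$ be the set of integer vectors $\ell=(\ell_1,\ldots,\ell_n)$ with $i\le\ell_i\le 2n-1-i$ for $i<n$ and $n\le\ell_n\le 2n-1$. Thus $L_1=\{(1)\}$ and $|L_n|=2^{n-1}n!=|W|$. For $n\ge2$ we divide $L_n$ into four \textbf{kinds}, and define $\ell'\in L_{n-1}$ for the first three:
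\[
\begin{array}{llll}
\text{(a)} & \ell_n<2n-1, & \ell_1\le n: & \ell'=(\ell_2-1,\ldots,\ell_n-1);\\
\text{(b)} & \ell_n<2n-1, & \ell_1> n: & \ell'=(\ell_2-1,\ldots,\ell_n-1);\\
\text{(c)} & \ell_n=2n-1, & \ell_1< n: & \ell'=(\ell_2-1,\ldots,\ell_{n-1}-1,\ell_1+n-2);\\
\text{(d)} & \ell_n=2n-1, & \ell_1\ge n: & \ell' \text{ is not defined}.
\end{array}
\]
Form the sequence $\ell,\ell',\ell'',\ldots$ until it reaches $L_1$ or a vector of kind (d). We call its $i$-th term, which lies in $L_{n-i+1}$, \textbf{step $i$}. Then $\alpha^{(\ell)}_{i,j}=\alpha_{i,j}$, with two exceptions.
\begin{enumerate}
\item[(i)] Suppose that $i<j<n$ and that step $i$ has kind (c), and put $k=n-j+i$. Then $\alpha^{(\ell)}_{i,j}=x_i-x_k$ if step $k$ has kind (a), and $\alpha^{(\ell)}_{i,j}=x_k$ if step $k$ has kind (b).
\item[(ii)] If step $r$ has kind (b), then $\alpha^{(\ell)}_{n,2n-r}=x_r$.
\end{enumerate}
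In kinds (a) and (b), passing from $(n,\ell)$ to $(n-1,\ell')$ lowers the number $2n-1-\ell_n$ by one. Therefore
\begin{equation} \label{eq:steps}
\text{the steps } 1,\ldots,2n-1-\ell_n \text{ have kind (a) or (b).}
\end{equation}

\begin{lemma} \label{lem:outside}
Let $h$ be the Hessenberg function of $I$, and let $\ell\in L_n$ satisfy $\ell_i\le h(i)$ for all $i$. Then $\alpha^{(\ell)}_{i,j}=\alpha_{i,j}$ whenever $\alpha_{i,j}\notin I$.
\end{lemma}

\begin{proof}
We show that both exceptions concern only roots in $I$. In (i), we have $h(n)\ge\ell_n\ge 2n-i$ by \eqref{eq:steps}. So $I$ contains $x_i+x_n$, and hence the smaller root $\alpha_{i,j}=x_i-x_j$. In (ii), step $r$ has length $n-r+1$ and first entry $\ell_r-r+1$, so $h(r)\ge\ell_r>n$. So $I$ contains $x_r+x_{n-1}$, and hence the smaller root $\alpha_{n,2n-r}=x_r+x_n$.
\end{proof}

Let $u_\ell=\prod_{i=1}^n\prod_{j>\ell_i}\alpha^{(\ell)}_{i,j}$ be the product \eqref{eq:basisD} for $I=\Phi^+$. For $n\ge2$ put
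\[
p_k=\prod_{1<j<k}(x_1+x_j),\qquad p=p_{n+1},\qquad b_\ell=\prod_{i=2}^{n-1}\prod_{j>\ell_i}\alpha_{i,j},
\]
and write $u'=u_{\ell'}(x_2,\ldots,x_n)$ when $\ell'$ is defined. According to the kind of $\ell$, we have
\begin{equation} \label{eq:rec}
u_\ell=
\begin{cases}
p\,(x_1-x_n)\cdots(x_1-x_{\ell_1+1})\,u' & \text{(a)},\ \ 1\le \ell_1\le n,\\
p_k\,x_1u' & \text{(b)},\ \ k=2n-\ell_1\in\{2,\ldots,n-1\},\\
p_n\,w,\ \ w\equiv\pm2x_nu' \bmod (x_1+x_n) & \text{(c)},\\
p_k\,b_\ell & \text{(d)},\ \ k=2n-\ell_1\in\{2,\ldots,n\}.
\end{cases}
\end{equation}
To see this, note that if $\ell'$ is defined, then $\alpha^{(\ell)}_{i,j}=\alpha^{(\ell')}_{i-1,j-1}(x_2,\ldots,x_n)$ for $i\ge2$ and $(i,j)\ne(n,2n-1)$. In kinds (a) and (b), the remaining factors are those of the first row and $\alpha^{(\ell)}_{n,2n-1}$, which is $x_1+x_n$ or $x_1$, respectively. In kind (d) no exception occurs. In kind (c) the last row contributes nothing. The first row contributes $p_n(x_1-x_n)$ and one more factor for each $k=2,\ldots,n-\ell_1$. By \eqref{eq:steps} for $\ell'$, step $k$ has kind (a) or (b), so this factor is $x_1-x_k$ or $x_k$. The last row of $u'$ consists of the corresponding factors $x_k+x_n$ or $x_k$, and these agree with the former up to sign modulo $x_1+x_n$. This proves \eqref{eq:rec}.

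Observe that $\ell'$ runs through all of $L_{n-1}$ in kind (c), and also for each fixed $\ell_1$ in kinds (a) and (b).

\begin{proposition} \label{prop:D}
Let $x_1,\ldots,x_n$ be balanced in $R$ for $d=2$, and suppose that $x_1\cdots x_n=0$. Then the $u_\ell$ with $\ell\in L_n$ span $R$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $y=x_2\cdots x_n$, so that $x_1y=0$. By induction, the set $\mathcal U=\{u_{\ell'}(x_2,\ldots,x_n)\mid\ell'\in L_{n-1}\}$ spans every quotient of $R$ in which $y=0$ and $x_1\in\{0,\pm x_2,\ldots,\pm x_n\}$. The proposition follows from two claims.

\smallskip\noindent
\textit{Claim 1. The $u_\ell$ of kinds {\rm(b)}, {\rm(c)} and {\rm(d)} span $R/(p)$.}

Let $R_k=R/(x_1+x_k)$ for $2\le k\le n$. Here $x_ky=0$, so $\mathcal U$ spans $R_k/\Ann(x_k)$. In other words, $x_k\mathcal U$ spans the ideal $x_kR_k$. Next apply Lemma~\ref{lem:key} to $x_2,\ldots,x_n$ in $R_k/(x_k)$, taking as the list for $x_i$ the row $\Phi_i^+$ in decreasing order followed by $x_i+x_n$. It shows that the set $\mathcal B$ of all $b_\ell$ spans $R_k/(x_k)$. Thus $\mathcal B\cup x_k\mathcal U$ spans $R_k$. By \eqref{eq:rec}, the $u_\ell$ in the claim form a union $\bigcup_{k=2}^n p_k\mathcal X_k$, where $\mathcal X_k$ agrees with $\mathcal B\cup x_k\mathcal U$ in $R_k$ up to non-zero scalars. Now apply \eqref{eq:span} to $x_1+x_2,\ldots,x_1+x_n$.

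\smallskip\noindent
\textit{Claim 2. The $u_\ell$ of kind {\rm(a)} span the ideal $pR$.}

Since $x_1y=0$, we have $y^2=py$. So both sides of \eqref{eq:identity} are multiples of $p$, and in $\bar R=R/\Ann(p)$ we obtain
\[
a_1(x_2-x_1)\cdots(x_n-x_1)=(a_1+\cdots+a_n)\,y.
\]
Multiplying by $x_1$ gives $(x_1-x_n)\cdots(x_1-x_2)\,x_1=0$ in $\bar R$. The displayed equation also shows that $y=0$ modulo each of these $n$ factors; for the factor $x_1$ we use $a_2+\cdots+a_n>0$. Hence $\mathcal U$ spans the quotient of $\bar R$ by each factor. By \eqref{eq:span}, the sets $(x_1-x_n)\cdots(x_1-x_{\ell_1+1})\,\mathcal U$ with $1\le\ell_1\le n$ together span $\bar R$. Multiplying by $p$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The even power sums and $x_1\cdots x_n$ are $W$-invariant. By Proposition~\ref{prop:D} the $|W|$ elements $u_\ell$ span $H^*(G/B)$, so they form a basis. By Lemma~\ref{lem:outside}, multiplication by $\beta_I$ takes the product \eqref{eq:basisD} to $u_\ell$. The theorem follows from Lemma~\ref{lem:euler} and \eqref{eq:dim}.
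\end{proof}

\section{Linear independence}
\label{sec:indep}

In this section $G$ is simple of any type, and $n$ is its rank. Let $D(I)$ be the $S$-module of $\R$-derivations $\theta$ of $S$ with $\theta(\alpha)\in(\alpha)$ for all $\alpha\in I$, graded by the degree of the coefficients. Fix a non-degenerate $W$-invariant quadratic form $Q\in S$. We use the following two results.

\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.2]{AHMMS}}] \label{thm:AHMMS}
The map $\varphi_I$ is surjective with kernel $\{\theta(Q)\mid\theta\in D(I)\}$, and $H^*(\Hess(N,I))$ is a Poincar\'e duality algebra with top degree $2|I|$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{ABCHT}}] \label{thm:ABCHT}
The module $D(I)$ has a homogeneous basis with $n$ elements. For each $k\ge1$, the number of basis elements of degree at least $k$ is the number of roots of height $k$ in $I$.
\end{theorem}

Choose an isomorphism $\int_I\colon H^{2|I|}(\Hess(N,I))\to\R$ for each $I$, and extend it by zero to the other degrees. For $I'\subset I$, the \textbf{Poincar\'e dual} $[\Hess(N,I')]\in H^*(\Hess(N,I))$ is characterized by
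\begin{equation} \label{eq:dual}
\int_I[\Hess(N,I')]\,g=\int_{I'}g\qquad(g\in S).
\end{equation}
Other choices of the isomorphisms only rescale it. By Lemma~\ref{lem:euler}, the functional $g\mapsto\int_{\Phi^+}\beta_Ig$ is a multiple of $\int_I$, and it is non-zero at $g=\prod_{\alpha\in I}\alpha$. It follows that $[\Hess(N,I')]$ is a non-zero multiple of $\beta_{I'}/\beta_I=\prod_{\alpha\in I\setminus I'}\alpha$. This product belongs to the basis \eqref{eq:basis} when the rows are listed in decreasing order. It belongs to the basis \eqref{eq:basisD} by Lemma~\ref{lem:outside}, applied to $I'$ with $\ell$ its Hessenberg function. So both bases contain all the Poincar\'e duals up to scalars.

For arbitrary type we construct classes which detect inclusions of lower ideals. The derivations in the proof play the same role as those in the multiple addition theorem of \cite{ABCHT} and in the uniform bases of \cite{EHNT1}.

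\begin{proposition} \label{prop:detect}
For each lower ideal $I$ there is $f_I\in S$ such that $\varphi_I(f_I)\ne0$ and $\varphi_{I'}(f_I)=0$ for every lower ideal $I'\not\supset I$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ABCHT}, the Hilbert series of $D(I)$ is
\begin{equation} \label{eq:hilb}
\frac{n}{(1-t)^n}-\sum_{\alpha\in I}\frac{t^{\height(\alpha)-1}}{(1-t)^{n-1}}.
\end{equation}
For $\alpha\in\Phi^+$, let $J_\alpha=\{\gamma\in\Phi^+\mid\gamma\not\succeq\alpha\}$ be the largest lower ideal not containing $\alpha$. Comparing \eqref{eq:hilb} for the lower ideals $J_\alpha$ and $J_\alpha\cup\{\alpha\}$, we find a homogeneous $\theta_\alpha\in D(J_\alpha)$ of degree $\height(\alpha)-1$ with $\theta_\alpha(\alpha)\notin(\alpha)$. Let $K$ be the set of maximal elements of $I$, and put
\[
f_I=\prod_{\alpha\in K}\theta_\alpha(Q).
\]
If $I'\not\supset I$, then $I'$ misses some $\alpha\in K$. Hence $\theta_\alpha\in D(I')$, and $\varphi_{I'}(f_I)=0$ by Theorem~\ref{thm:AHMMS}.

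It remains to prove that $f_I\notin\ker\varphi_I$. For $\alpha\in K$ we have $\theta_\alpha\in D(I\setminus\{\alpha\})$. Therefore $\sum_{\alpha\in K}g_\alpha\theta_\alpha$ lies in $D(I)$ if and only if $\alpha$ divides $g_\alpha$ for all $\alpha\in K$. This gives an injection
\[
\bigoplus_{\alpha\in K}S/(\alpha)\longrightarrow D(I\setminus K)/D(I),\qquad (g_\alpha)\mapsto\sum_{\alpha\in K}g_\alpha\theta_\alpha,
\]
which is bijective by \eqref{eq:hilb}. So the $\theta_\alpha$ minimally generate the quotient. By Nakayama's lemma, they extend to a basis of the free module $D(I\setminus K)$ by homogeneous elements $\eta_1,\ldots,\eta_{n-|K|}$ of $D(I)$. Then the $\alpha\theta_\alpha$ and the $\eta_j$ generate $D(I)$, and
\[
\ker\varphi_I=\big(\alpha\,\theta_\alpha(Q),\ \eta_j(Q)\ \big|\ \alpha\in K,\ 1\le j\le n-|K|\big).
\]

We finish with a standard cancellation, which is also used in \cite{EHNT, HHMPT}. If $n$ forms $yz,g_2,\ldots,g_n$ of positive degree generate an ideal of finite codimension in $S$, then they form a regular sequence in any order. So $z$ is not a zero-divisor modulo $(g_2,\ldots,g_n)$, and $zf\in(yz,g_2,\ldots,g_n)$ implies $f\in(y,g_2,\ldots,g_n)$. The last ideal again has finite codimension. If $f_I$ were in $\ker\varphi_I$, we could cancel the factors $\theta_\alpha(Q)$ one at a time in this way. Then $1$ would lie in the ideal generated by $K$ and the $\eta_j(Q)$. This is impossible, since these forms have positive degree.
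\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
By \eqref{eq:dual}, a non-trivial linear relation among the Poincar\'e duals gives a non-trivial relation $\sum_{I'}c_{I'}\int_{I'}=0$ among functionals on $S$. Take $J$ maximal under inclusion with $c_J\ne0$. By Poincar\'e duality there is $g\in S$ with $\int_Jf_Jg\ne0$. No other $I'$ with $c_{I'}\ne0$ contains $J$, so $\int_{I'}f_Jg=0$ for all of them. Evaluating the relation at $f_Jg$ gives $c_J=0$, a contradiction.
\end{proof}

\end{document}
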